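\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathrm{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Sk}{\mathfrak{S}_k}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Ball}{\mathbb{B}_\rho}
\newcommand{\card}{\mathrm{card}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Triangulations of symmetric semi-algebraic sets]{Triangulations and homeomorphism types of symmetric semi-algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

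\begin{abstract}
We show that, for each fixed $d$, the homeomorphism type of a semi-algebraic set defined by $s$ symmetric polynomials of degree at most $d$ in $k$ variables can be computed with complexity \emph{polynomial} in $s$ and $k$. The output is a formula of polynomial length defining an equivariantly homeomorphic piecewise linear set. We also compute a full semi-algebraic triangulation of such a set with \emph{singly exponential} complexity, whereas the general triangulation algorithm is doubly exponential. No smoothness or genericity is assumed.

The algorithms rest on two topological results. The Vandermonde map $\R^k\to\R^d$ is conjugate to an explicit simplicial map, and every semi-algebraic homeomorphism of its image that respects the faces of the Weyl chamber of dimension at most $d$ lifts equivariantly to $\R^k$. It follows that for fixed $s$ and $d$ there are only polynomially many homeomorphism types. This is special to one block of variables. With two blocks, permuted simultaneously, a one-parameter family of degree $8$ has exponentially many homeomorphism types.
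\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and Main Results}

We work over a real closed field $\R$, and $\D$ denotes an ordered domain contained in $\R$. Our references for semi-algebraic geometry are \cite{BCR,BPR}. We write $[n]=\{1,\ldots,n\}$, and we always assume $2\le d\le k$.

\subsection{Background and main algorithmic result}

A \emph{triangulation} of a semi-algebraic set $S\subset\R^k$ is a semi-algebraic homeomorphism onto $S$ from a union of open simplices of a finite simplicial complex. It is a finite record of the entire topology of $S$. The classical algorithm for computing one goes through cylindrical decomposition, and is doubly exponential in $k$ even in bounded degree \cite{SS,BPR}. The search for a singly exponential algorithm has long been a central theme of the subject (see \cite{Basu-survey,BK}). Largely because of this obstacle, efficient algorithms have been sought for weaker invariants, such as Betti numbers.

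We remove the obstacle for sets defined by symmetric polynomials of bounded degree. The next example shows what can be hoped for.

\begin{example}[Key example]
\label{eg:key}
The symmetric quartic $\sum_{i=1}^k X_i^2(X_i-1)^2$ has $2^k$ zeros. So a triangulation that is written out in full can be exponentially large, and an algorithm of polynomial complexity has to describe its output succinctly.
\end{example}

\subsubsection{Brief history}
For symmetric polynomials of fixed degree, the degree principle of Timofte \cite{Timofte} and Riener \cite{Riener} gives a polynomial time test for emptiness. Basu and Riener gave polynomial time algorithms for the Euler--Poincar\'e characteristic \cite{BR-euler}, for the Betti numbers of the orbit space \cite{BR-selecta}, and for any fixed number of the lowest Betti numbers of the set itself \cite{BR}. Riener, Schabert and Vu treated connectivity queries \cite{RSV}. None of these invariants determines the homeomorphism type. Equivariant triangulations are known to exist, for symmetric definable sets \cite{BRos} and for orbit maps \cite{MS}. Our concern is their size and their computation.

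\subsubsection{Notation}

\begin{notation}[Formulas and complexity]
For a finite set $\PP$ of polynomials, a \emph{$\PP$-formula} $\Phi$ is a Boolean combination of sign conditions on members of $\PP$, and $\mathcal{R}(\Phi)$ is the set it defines. The \emph{complexity} of an algorithm counts arithmetic operations and comparisons in $\D$.
\end{notation}

\begin{notation}[Power sums and gaps]
We put $p_j=\sum_i X_i^j$ and $\Ball=\{x\in\R^k\mid p_2(x)\le\rho\}$. For $x\in\R^k$, let $x_{(1)}\le\cdots\le x_{(k)}$ be its sorted coordinates, and let $\delta_i(x)=x_{(i+1)}-x_{(i)}$, $i\in[k-1]$, be its \emph{gaps}.
\end{notation}

\begin{definition}[Order formulas]
An \emph{order formula} on $\R^n\times\R^k$ is a Boolean combination of comparisons between the quantities
\[
0,\ 1,\ u_1,\ldots,u_n,\ x_{(1)},\ \delta_1(x),\ldots,\delta_{k-1}(x).
\]
\end{definition}

An order formula is a purely combinatorial object. It defines a semi-linear set, which is stable under the action of the symmetric group $\Sk$ on the second factor.

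\subsubsection{Main algorithmic result}

\begin{theorem}
\label{thm:alg}
Fix $d\ge2$. There are algorithms whose input is a set $\PP\subset\D[X_1,\ldots,X_k]$ of $s\geq 1$ symmetric polynomials of degree at most $d$, a $\PP$-formula $\Phi$, and a positive $\rho\in\D$, and which compute the following for $S=\mathcal{R}(\Phi)\cap\Ball$.
\begin{enumerate}[(a)]
\item With complexity $(sk)^{2^{O(d)}}$: an order formula, of length $(sk)^{2^{O(d)}}$, defining a set that is $\Sk$-equivariantly and semi-algebraically homeomorphic to $S$.
\item With complexity $(sk)^{k^{O(1)}}$: an $\Sk$-equivariant triangulation $H\colon|\Delta|\to\Ball$ in which $S$ is a union of images of open simplices, including quantifier-free formulas for the graph of $H$. The complex $\Delta$ has at most $(sk)^{2^{O(d)}}k^{O(k)}$ simplices.
\end{enumerate}
\end{theorem}

\begin{remark}[Unbounded sets]
The restriction to a ball is the usual one in triangulation theorems. By Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR} applied to $p_2$, the set $\mathcal{R}(\Phi)$ is semi-algebraically homeomorphic to $\mathcal{R}(\Phi)\cap\{p_2<\rho\}$ for all large $\rho$. Theorem~\ref{thm:alg} applies to the latter set.
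\end{remark}

\begin{remark}[Scope]
We give no new algorithm for triangulating arbitrary semi-algebraic sets, and our bounds are doubly exponential in $d$. We also do not claim that every invariant can be read off from the order formula in polynomial time, or that two such formulas can be tested for homeomorphism.
\end{remark}

\subsubsection{New ideas}
The set $S$ is a union of fibers of the map $(p_1,\ldots,p_d)$. The algorithms of \cite{BR-selecta,BR} use the contractibility of these fibers inside the faces of the Weyl chamber, and replace each fiber by a point. This preserves cohomology, but it destroys the homeomorphism type.

We keep the fibers, and put coordinates on all of them at once, including those that degenerate. Over any simplex of a suitable triangulation in $\R^d$, each face of the chamber then becomes a convex polytope. Only the $d$-dimensional base has to be decomposed by elimination. The other $k-d$ dimensions are governed by a combinatorial rule.

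\subsection{Topological results}

\subsubsection{The Vandermonde map}

\begin{notation}[Faces and their images]
The \emph{Vandermonde map} is $\Psi=(p_1,\ldots,p_d)\colon\R^k\to\R^d$, and $\Pi$ denotes its image. For $I\subset[k-1]$ let
\[
\W_I^\circ=\{x\in\R^k\mid x_i<x_{i+1}\text{ for }i\in I,\ \ x_i=x_{i+1}\text{ for }i\in[k-1]\setminus I\}.
\]
Its closure $\W_I=\bigcup_{J\subset I}\W_J^\circ$ is a face of the Weyl chamber, of dimension $\card(I)+1$. Put
\[
\partial\W_I=\W_I\setminus\W_I^\circ,\qquad U_I=\Psi(\W_I^\circ),\qquad \Pi_I=\Psi(\W_I).
\]
We call $I$ \emph{small} if $\card(I)<d$. There are at most $k^{d-1}$ small sets.
\end{notation}

\begin{notation}[Ordered partitions]
Let $\pi=(B_1,\ldots,B_\ell)$ be an ordered partition of $[k]$ into non-empty blocks. Its \emph{type} is
\[
I(\pi)=\{\card(B_1\cup\cdots\cup B_j)\mid 1\le j<\ell\}.
\]
Let $F_\pi^\circ$ be the set of $x\in\R^k$ that are constant on each block, with strictly increasing values, and let $F_\pi$ be its closure. Thus $F_\pi$ is an $\Sk$-translate of $\W_{I(\pi)}$. We write $\pi'\le\pi$ if $F_{\pi'}\subset F_\pi$.
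\end{notation}

\begin{definition}[The complex $\Delta(K)$]
\label{def:Delta}
Let $h\colon|K|\to\Psi(\Ball)$ be a triangulation, and write $\sigma^\circ$ for the relative interior of a simplex $\sigma$ of $K$. We call $h$ \emph{adapted} if, for every small $J$, each $h(\sigma^\circ)$ is contained in $U_J$ or disjoint from it. The \emph{label} of $\sigma$ is then
\[
\V(\sigma)=\{J\text{ small}\mid h(\sigma^\circ)\subset U_J\}.
\]
A pair $(\sigma,\pi)$ is \emph{admissible} if $I(\pi)$ is the union of a non-empty subfamily of $\V(\sigma)$. We order the admissible pairs componentwise. Let $\Delta(K)$ be the simplicial complex whose simplices are the chains of admissible pairs. The group $\Sk$ acts on it through $\pi$.
\end{definition}

\begin{theorem}
\label{thm:triangulation}
Let $h\colon|K|\to\Psi(\Ball)$ be an adapted triangulation. There is an $\Sk$-equivariant semi-algebraic homeomorphism $H\colon|\Delta(K)|\to\Ball$ such that:
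\begin{enumerate}[(a)]
\item $H$ maps the union of the open simplices with largest vertex $(\sigma,\pi)$ onto $F_\pi^\circ\cap\Psi^{-1}(h(\sigma^\circ))$;
\item $h^{-1}\circ\Psi\circ H$ is affine on each simplex, and sends the vertex $(\sigma,\pi)$ to the barycenter of $\sigma$.
\end{enumerate}
\end{theorem}

Part (b) says that the \emph{map} $\Psi$ is triangulated. This is impossible for general polynomial maps, already for $(x,y)\mapsto(x,xy)$.

The next result is a degree principle for homeomorphisms: its hypothesis involves only points with at most $d$ distinct coordinates.

\begin{theorem}
\label{thm:lift}
Let $g\colon\Pi\to\Pi$ be a semi-algebraic homeomorphism with $g(U_J)=U_J$ for every small $J$. Then there is an $\Sk$-equivariant semi-algebraic homeomorphism $G\colon\R^k\to\R^k$ with $\Psi\circ G=g\circ\Psi$.
\end{theorem}

\subsubsection{Homeomorphism types in families}

\begin{theorem}
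\label{thm:types}
Fix $d$ and $N$. Let $\PP\subset\R[A_1,\ldots,A_N,X_1,\ldots,X_k]$ consist of $s\geq 1$ polynomials that are symmetric in $X$ and have degree at most $d$ in each of $A$ and $X$. Then $\R^N$ can be partitioned into $(sk)^{O(1)}$ classes with the following property. For $a,b$ in the same class there is an $\Sk$-equivariant semi-algebraic homeomorphism $G$ of $\R^k$ such that
\[
\sign P(b,G(x))=\sign P(a,x)\qquad\text{for all }P\in\PP,\ x\in\R^k.
\]
In particular, for fixed $s$ and $d$, the subsets of $\R^k$ defined by $s$ symmetric polynomials of degree at most $d$ have only $k^{O(1)}$ homeomorphism types.
\end{theorem}

\subsubsection{Two blocks of variables}
A polynomial in $X_1,\ldots,X_k,Z_1,\ldots,Z_k$ is \emph{bisymmetric} if it is invariant under permutations of the pairs $(X_i,Z_i)$. In bounded degree there are again only boundedly many independent invariants. Nevertheless Theorem~\ref{thm:types} fails, and the triangulation problem contains the one for arbitrary algebraic sets defined over $\mathbb{Z}$.

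\begin{theorem}
\label{thm:two}
There are sets $T_k\subset\mathbb{R}^k\times\mathbb{R}^k$, $k\ge3$, defined by a bounded number of bisymmetric polynomials of degree at most $8$, with the following properties.
\begin{enumerate}[(a)]
\item The sets $T_k\cap\{p_1(x)<c\}$, $c\in\mathbb{R}$, have at least $2^{\lfloor(k-3)/2\rfloor}$ homeomorphism types.
\item Let $V\subset\mathbb{R}^n$ be the zero set of a family of polynomials that is computed from the variables and $1$ with $L$ additions, subtractions and multiplications. Then, for some $k=O(n+L)$, every triangulation of $T_k$ restricts to a triangulation of a set semi-algebraically homeomorphic to $V$.
\end{enumerate}
\end{theorem}

\subsubsection{Improvements over prior work}
The closest earlier work is \cite{BR}, where the first $\ell+1$ Betti numbers of $S$ are computed with complexity $(skd)^{2^{O(d+\ell)}}$. Theorem~\ref{thm:alg}(a) captures the topology in all dimensions, together with the singularities and the group action, and its exponent depends on $d$ alone.

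Our geometric input is the work of Arnold \cite{Arnold}, Givental \cite{Givental} and Kostov \cite{Kostov}. A \emph{single} fiber of $\Psi$ in the Weyl chamber was shown to be a regular cell in \cite[Proposition 5]{BR}, and its face lattice was studied by Lien \cite{Lien} and by Lien and Schabert \cite{LS}. Lemma~\ref{lem:lens} below is essentially Kostov's description of the image of a face as a region between two graphs, and Lemma~\ref{lem:unions} is a form of Lien's atomicity theorem. We prove both in the form that we need. The coordinates of Proposition~\ref{prop:coordinates} are modelled on canonical moments \cite{DS}. What is new is the control of the whole family of fibers up to homeomorphism, and its consequences.

Section~\ref{sec:prelim} constructs coordinates on the fibers, and Section~\ref{sec:outline} gives an outline and an example. Theorems~\ref{thm:triangulation}--\ref{thm:two} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:alg} in Section~\ref{sec:alg}.

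\section{Vandermonde varieties and canonical coordinates}
\label{sec:prelim}

We call a continuous semi-algebraic map between closed semi-algebraic sets \emph{proper} if preimages of bounded sets are bounded. A proper map sends closed semi-algebraic sets to closed sets. Hence a continuous semi-algebraic map that is constant on the fibers of a proper surjection factors continuously through it. Also, a proper map that is bijective over a semi-algebraic subset of its target is a homeomorphism over that subset.

\subsection{Fibers in a face of the Weyl chamber}
Fix $I\subset[k-1]$ and let $\ell=\card(I)+1$. For $j\ge2$ put
\[
\Psi_j=(p_1,\ldots,p_j)|_{\W_I},\qquad \Pi^j=\Psi_j(\W_I),\qquad U^j=\Psi_j(\W_I^\circ).
\]
The map $\Psi_j$ is proper, since $p_2$ is one of its coordinates. For $j\le\ell$ it is a submersion on $\W_I^\circ$, because its Jacobian matrix is a Vandermonde matrix up to scaling of rows and columns. So $U^j$ is open in $\R^j$ for $j\le\ell$.

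We use the following known result.

\begin{theorem}[Arnold, Givental, Kostov]
\label{thm:agk}
Let $j\ge2$, and let $Z$ be a fiber of $\Psi_j$.
\begin{enumerate}[(a)]
\item If $j\ge\ell$, then $Z$ has at most one point.
\item If $Z$ has more than one point, then $Z\cap\W_I^\circ$ is semi-algebraically connected and dense in $Z$.
\end{enumerate}
\end{theorem}

The restrictions of the $p_j$ to $\W_I$ are power sums in $\ell$ variables with positive weights. In that setting the theorem is contained in \cite[Proposition 5 and its proof]{BR}, where it is derived from \cite{Arnold,Kostov}; see also \cite[Section 2]{Lien}.

\begin{lemma}
\label{lem:lens}
Let $2\le j<\ell$. For $y\in\Pi^j$, let $f_j^-(y)$ and $f_j^+(y)$ be the minimum and the maximum of $p_{j+1}$ on $\Psi_j^{-1}(y)$. The functions $f_j^\pm$ are continuous, and $f_j^-(y)<f_j^+(y)$ if and only if $y\in U^j$. Moreover,
\begin{align*}
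\Pi^{j+1}&=\{(y,z)\mid y\in\Pi^j,\ f_j^-(y)\le z\le f_j^+(y)\},\\
U^{j+1}&=\{(y,z)\mid y\in U^j,\ f_j^-(y)<z<f_j^+(y)\}.
\end{align*}
\end{lemma}

\begin{proof}
Let $Z=\Psi_j^{-1}(y)$. If $y\notin U^j$, then $Z$ is a point by Theorem~\ref{thm:agk}(b). If $y\in U^j$, then $Z$ is infinite, because $j<\ell$. In that case the set
\[
p_{j+1}(Z\cap\W_I^\circ)=\{z\mid(y,z)\in U^{j+1}\}
\]
is open. By Theorem~\ref{thm:agk}(b) it is an interval, and it is dense in $p_{j+1}(Z)$. This proves everything except continuity.

The set $\{f_j^+\ge c\}=\Psi_j(\W_I\cap\{p_{j+1}\ge c\})$ is closed, so $f_j^+$ is upper semi-continuous. Likewise $f_j^-$ is lower semi-continuous. Since $f_j^-\le f_j^+$, both are continuous at every point where they agree, that is, outside $U^j$. For $y\in U^j$, the open set $U^{j+1}$ contains $(y,z)$ for values $z$ arbitrarily close to $f_j^+(y)$. So $f_j^+$ is also lower semi-continuous at $y$. The same argument applies to $f_j^-$.
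\end{proof}

\subsection{Canonical coordinates}
Put $m=m(I)=\max(0,\ell-d)$, so that $m=0$ exactly when $I$ is small. Let $\|v\|=\sum_i|v_i|$ and $B^m=\{v\in\R^m\mid\|v\|\le1\}$. Thus $B^0=\{0\}$.

\begin{proposition}
\label{prop:coordinates}
There is a proper surjection $\phi_I\colon\Pi_I\times B^m\to\W_I$ with $\Psi(\phi_I(y,v))=y$, such that:
\begin{enumerate}[(a)]
\item if $y\notin U_I$, then $\phi_I(y,\cdot)$ is constant;
\item if $y\in U_I$, then $\phi_I(y,\cdot)$ is injective, and $\phi_I(y,v)\in\W_I^\circ$ if and only if $\|v\|<1$.
\end{enumerate}
In particular, $\phi_I$ maps $U_I\times B^m$ homeomorphically onto $\W_I\cap\Psi^{-1}(U_I)$.
\end{proposition}

\begin{proof}
If $m=0$, take the inverse of $\Psi|_{\W_I}$, which exists by Theorem~\ref{thm:agk}(a).

Let $m\ge1$. For $y\in\Pi_I=\Pi^d$ and $t\in[-1,1]^m$, define $y^{(i)}\in\Pi^{d+i}$ by $y^{(0)}=y$ and
\begin{equation}
\label{eqn:tower}
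y^{(i)}=\Bigl(y^{(i-1)},\ \frac{1-t_i}{2}f^-_{d+i-1}(y^{(i-1)})+\frac{1+t_i}{2}f^+_{d+i-1}(y^{(i-1)})\Bigr).
\end{equation}
The map $\Psi_\ell\colon\W_I\to\Pi^\ell$ is a homeomorphism. So, by Lemma~\ref{lem:lens}, the formula $\psi(y,t)=\Psi_\ell^{-1}(y^{(m)})$ defines a continuous surjection onto $\W_I$.

By the same lemma, $y^{(i)}\in U^{d+i}$ if and only if $y\in U_I$ and $|t_1|,\ldots,|t_i|<1$. If $y^{(i-1)}\in U^{d+i-1}$, then $y^{(i)}$ determines $t_i$. Otherwise $y^{(i)}$ does not depend on $t_i$. Therefore $\psi(y,\cdot)$ is constant for $y\notin U_I$. For $y\in U_I$ we have $\psi(y,t)=\psi(y,t')$ if and only if either $t=t'$, or $t$ and $t'$ agree up to and including an index $i$ with $|t_i|=1$.

Now define $q\colon[-1,1]^m\to B^m$ by
\[
q(t)_i=t_i\prod_{j<i}(1-|t_j|).
\]
For every $i$ we have
\[
1-\sum_{j\le i}|q(t)_j|=\prod_{j\le i}(1-|t_j|).
\]
Solving for $t_1,t_2,\ldots$ in turn shows that $q$ is onto, and that its fibers are exactly the classes just described. Moreover, $\|q(t)\|<1$ if and only if all $|t_i|<1$. So $\psi$ factors through the proper surjection $\mathrm{id}\times q$, and the factor $\phi_I$ has the required properties.
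\end{proof}

\begin{lemma}
\label{lem:unions}
A point $y$ lies in $U_I$ if and only if $I$ is the union of a non-empty family of small sets $J$ with $y\in U_J$. In particular, $\Pi$ is the union of the sets $U_J$ with $J$ small.
\end{lemma}

\begin{proof}
Suppose that $I$ is such a union. The fiber $Z=\W_I\cap\Psi^{-1}(y)$ meets $\W_J^\circ$ for each $J$ in the family. If $Z$ is a point, all these $J$ coincide, so they equal $I$ and $y\in U_I$. If $Z$ is not a point, then $y\in U_I$ by Proposition~\ref{prop:coordinates}(a).

Conversely, let $y\in U_I$. We use induction on $\card(I)$, and may assume that $m\ge1$. By Proposition~\ref{prop:coordinates}, the set $\Sigma=\partial\W_I\cap\Psi^{-1}(y)$ is a sphere of dimension $m-1$. Let $I'$ be the union of the non-empty family of all $J\subsetneq I$ with $y\in U_J$. Then $\Sigma\subset\W_{I'}$. If $I'\ne I$, then $\W_{I'}\subset\partial\W_I$, and so $\Sigma=\W_{I'}\cap\Psi^{-1}(y)$. The latter set is a ball or a point, which is a contradiction. Thus $I'=I$, and we apply the induction hypothesis to each $J$.
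\end{proof}

\section{Outline of our method and an example}
\label{sec:outline}

\subsection{Outline of the proofs of Theorems~\ref{thm:triangulation}, \ref{thm:lift} and \ref{thm:types}}
By Proposition~\ref{prop:coordinates}, the part of a face lying over a simplex $\sigma$ is the product of $\sigma$ with a ball, with the balls collapsed over some faces of $\sigma$. We realize this space as a convex polytope. Coning from the centers of these polytopes gives Theorem~\ref{thm:triangulation}.

For Theorem~\ref{thm:lift} we cone in the fiber direction only, one face at a time. The canonical coordinates of different faces need not be compatible, and neither argument requires this. Finally, Theorem~\ref{thm:lift} reduces Theorem~\ref{thm:types} to a statement about polynomially many polynomials in a fixed number of variables.

\subsection{Example with $d=3$ and $k=4$}
This case is studied in \cite{BR} at the level of cohomology. We work over the line $y_1=0$, $y_2=1$. There $y_3$ ranges over $[-b,b]$, with $b=1/\sqrt3$. For $y_3\ge0$ the data are as follows.
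\[
\begin{array}{c|c|c}
y_3 & \text{small $J$ with }y\in U_J & \Psi^{-1}(y)\\ \hline
0 & \{2\},\ \{1,3\} & \text{the edge graph of an octahedron}\\
(0,b) & \{2,3\},\ \{1,3\} & \text{four circles}\\
b & \{3\} & \text{four points}
\end{array}
\]
In the first two rows the only further union is $\{1,2,3\}$. For instance, over $y_3=0$ there are $6$ vertices of type $\{2\}$, $12$ vertices of type $\{1,3\}$, and $24$ edges. Over the segment $[0,b]$ each chamber contributes a square with the side over $b$ collapsed, that is, a triangle.

\section{Proofs of Theorems~\ref{thm:triangulation}, \ref{thm:lift}, \ref{thm:types} and \ref{thm:two}}
\label{sec:proofs}

\subsection{Preliminary results}
Let $h\colon|K|\to\Psi(\Ball)$ be adapted. Since $d\ge2$, we have $\Psi^{-1}(\Psi(\Ball))=\Ball$. For a pair $c=(\sigma,\pi)$ put
\[
C_c=F_\pi^\circ\cap\Psi^{-1}(h(\sigma^\circ)),\qquad D_c=F_\pi\cap\Psi^{-1}(h(\sigma)).
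\]
By Lemma~\ref{lem:unions}, $h(\sigma^\circ)$ lies in $U_{I(\pi)}$ if $c$ is admissible, and is disjoint from $U_{I(\pi)}$ otherwise. Hence the sets $C_c$ with $c$ admissible partition $\Ball$, and
\begin{equation}
\label{eqn:boundary}
D_c\setminus C_c=\bigcup_{c'<c,\ c'\text{ admissible}}C_{c'}.
\end{equation}

\begin{proposition}
\label{prop:cell}
Let $c=(\sigma,\pi)$ be admissible, and let $m=m(I(\pi))$. There are a convex polytope $Q_c\subset\sigma\times\R^m$ and a semi-algebraic homeomorphism $\theta_c\colon Q_c\to D_c$ with $\Psi(\theta_c(u,v))=h(u)$. The relative interior of $Q_c$ contains $\sigma^\circ\times\{0\}$ and is mapped onto $C_c$. Moreover, $Q_{wc}=Q_c$ and $\theta_{wc}=w\circ\theta_c$ for all $w\in\Sk$.
\end{proposition}

\begin{proof}
Let $I=I(\pi)$. Put $\phi_\pi=w\circ\phi_I$, where $w\in\Sk$ carries $\W_I$ to $F_\pi$. This does not depend on $w$, since a permutation that preserves $\W_I$ fixes it pointwise. As $\Pi_I$ is closed, it contains $h(\sigma)$.

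If $m=0$, take $Q_c=\sigma\times\{0\}$ and $\theta_c(u,0)=\phi_\pi(h(u),0)$.

Let $m\ge1$. Then $U_I$ is open, so $E=\{u\in\sigma\mid h(u)\notin U_I\}$ is closed. It is a union of open faces and misses $\sigma^\circ$, so it is a union of closed proper faces of $\sigma$. Let $u_a$ be the barycentric coordinate of $u$ at the vertex $a$. Define
\[
r(u)=\min_{\tau\subset E}\ \sum_{a\notin\tau}u_a,
\]
where $\tau$ runs over the faces contained in $E$, and put $r=1$ if $E$ is empty. The function $r$ is non-negative, concave and piecewise linear, and its zero set is $E$. Therefore
\[
Q_c=\{(u,v)\in\sigma\times\R^m\mid\|v\|\le r(u)\}
\]
is a convex polytope. Its relative interior is given by $u\in\sigma^\circ$ and $\|v\|<r(u)$.

Consider the two proper surjections
\begin{align*}
\sigma\times B^m&\to Q_c, & (u,v)&\mapsto(u,r(u)v),\\
\sigma\times B^m&\to D_c, & (u,v)&\mapsto\phi_\pi(h(u),v).
\end{align*}
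Each of them collapses $\{u\}\times B^m$ to a point for $u\in E$, and makes no other identification. For the second map this is Proposition~\ref{prop:coordinates}. So they induce a homeomorphism $\theta_c\colon Q_c\to D_c$. It maps the relative interior onto $C_c$ by Proposition~\ref{prop:coordinates}(b). Equivariance is clear from the construction.
\end{proof}

The next lemma is a quantitative form of Hardt's triviality theorem \cite{Hardt} in fixed dimension. The method, which uses families closed under differentiation, is standard (cf.\ \cite[Chapter 9]{BCR}).

\begin{lemma}
\label{lem:hardt}
Fix $N$, $n$ and $e$. Let $\QQ\subset\R[A_1,\ldots,A_N,Y_1,\ldots,Y_n]$ consist of at most $M$ polynomials of degree at most $e$, where $M\ge2$. Then $\R^N$ can be partitioned into $M^{O(1)}$ classes such that, for $a,b$ in the same class, there is a semi-algebraic homeomorphism $g$ of $\R^n$ with $\sign Q(b,g(y))=\sign Q(a,y)$ for all $Q\in\QQ$ and $y\in\R^n$.
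\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$, the classes are the realizable sign conditions on $\QQ$, of which there are $O(M^N)$ \cite[Chapter 7]{BPR}.

Let $n\ge1$. First partition $\R^N$ according to which coefficients of the polynomials $Q(a,\cdot)$ vanish. On each class delete the vanishing terms, and discard the polynomials that become zero. For each $a$, the product of the top degree forms of the $Q(a,\cdot)$ is non-zero at $(v,1)$ for some $v\in\{0,\ldots,Me\}^{n-1}$. Partition further according to the first such $v$. We now have $M^{O(1)}$ classes, and we work on one of them.

Substitute $Y_i+v_iY_n$ for $Y_i$, for $i<n$. Each polynomial then has a leading coefficient in $Y_n$ that depends only on $a$ and does not vanish on the class. Adjoin the polynomial $Y_n$, and then all non-zero derivatives of all orders with respect to $Y_n$. The enlarged family, still called $\QQ$, has the same property.

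For $y\in\R^{n-1}$, the roots of the polynomials $Q(a,y,\cdot)$ cut the line into points and intervals. We call these the roots \emph{over} $(a,y)$. The sequence of sign vectors of $\QQ$ on the pieces is the \emph{sign table} over $(a,y)$. It is determined by the sign tables of the pairs of members of $\QQ$. By quantifier elimination, applied to each pair, it is therefore determined by the signs at $(a,y)$ of a family $\QQ'$ of $O(M^2)$ polynomials of bounded degree. Refine the partition by applying the induction hypothesis to $\QQ'$.

For $a,b$ in the same class we obtain a homeomorphism $g'$ of $\R^{n-1}$ such that the sign tables over $(a,y)$ and $(b,g'(y))$ agree for all $y$. Let $\gamma_y\colon\R\to\R$ send the $i$-th root over $(a,y)$ to the $i$-th root over $(b,g'(y))$. Let it be affine between consecutive roots, and of slope $1$ on the two unbounded intervals. Then $g(y,t)=(g'(y),\gamma_y(t))$ is a semi-algebraic bijection that preserves signs.

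It remains to prove that $g$ is continuous; the same proof applies to $g^{-1}$. Fix $y$, and let $r_i$ and $r_i'$ be the roots over $(a,y)$ and $(b,g'(y))$. Let $\varepsilon>0$ be small, and let $z$ be close enough to $y$. Every root over $(a,z)$ is within $\varepsilon$ of some $r_i$, because the leading coefficients do not depend on $z$. Every $r_i$ is within $\varepsilon$ of a root over $(a,z)$, because $r_i$ is a simple root of some member of $\QQ$. The same holds over $(b,g'(z))$.

Let $r$ be a root over $(a,z)$, with sign vector $\eta$. Suppose that $r$ is near $r_i$ and that $\gamma_z(r)$ is near $r_j'$. Let $\bar\eta$ be the condition obtained by relaxing the strict inequalities in $\eta$. By continuity $r_i$ and $r_j'$ satisfy $\bar\eta$, and hence so does $r_j$. By Thom's lemma \cite[Proposition 2.5.4]{BCR}, $\bar\eta$ defines an interval in the line over $(a,y)$. This interval is a point, since $\bar\eta$ includes a non-trivial equation. Thus $i=j$.

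So $\gamma_z$ is increasing, it carries the non-empty cluster of roots near $r_i$ to the cluster near $r_i'$, and it is affine between clusters. It follows that $|\gamma_z-\gamma_y|\le C\varepsilon$ on $\R$, with $C$ independent of $z$ and $\varepsilon$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:triangulation}, \ref{thm:lift} and \ref{thm:types}}

\begin{proof}[Proof of Theorem~\ref{thm:triangulation}]
We perform the usual barycentric subdivision of a regular cell complex, using the polytopes $Q_c$ as charts. For an admissible pair $c$, let $\Delta_{\le c}$ and $\Delta_{<c}$ be the subcomplexes spanned by the vertices $\le c$ and $<c$. By induction on $c$, we define $H$ on $|\Delta_{\le c}|$ so that it is continuous and maps $|\Delta_{\le c}|\setminus|\Delta_{<c}|$ bijectively onto $C_c$.

Let $c=(\sigma,\pi)$, let $\hat\sigma$ be the barycenter of $\sigma$, and let $o_c=(\hat\sigma,0)$. Put $H(c)=\theta_c(o_c)$. If $c$ is minimal, then $Q_c$ has empty boundary by \eqref{eqn:boundary}, so it is a point and we are done.

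Otherwise, by the induction hypothesis and \eqref{eqn:boundary}, $\theta_c^{-1}\circ H$ is a continuous bijection from $|\Delta_{<c}|$ onto the boundary of $Q_c$. The complex $\Delta_{\le c}$ is the cone over $\Delta_{<c}$ with apex $c$. For $z\in|\Delta_{<c}|$ and $0\le\lambda\le1$, put
\begin{equation}
\label{eqn:cone}
H(\lambda c+(1-\lambda)z)=\theta_c\bigl(\lambda o_c+(1-\lambda)\theta_c^{-1}(H(z))\bigr).
\end{equation}
Since $Q_c$ is convex and $o_c$ lies in its relative interior, this completes the induction step.

We obtain a continuous semi-algebraic bijection $|\Delta(K)|\to\Ball$ between closed and bounded sets, hence a homeomorphism. It satisfies (a) by construction, and it is equivariant because the maps $\theta_c$ are. Finally, let $\Lambda=h^{-1}\circ\Psi\circ H$. Applying $h^{-1}\circ\Psi$ to \eqref{eqn:cone} gives
\[
\Lambda(\lambda c+(1-\lambda)z)=\lambda\hat\sigma+(1-\lambda)\Lambda(z),
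\]
and (b) follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
By Lemma~\ref{lem:unions}, $g$ preserves every $U_I$, and hence every $\Pi_I=\bigcup_{J\subset I}U_J$. By induction on $\card(I)$, we construct compatible homeomorphisms $G\colon\W_I\to\W_I$ with $\Psi\circ G=g\circ\Psi$. It suffices to construct continuous semi-algebraic bijections, since this identity makes them proper.

If $I$ is small, then $\Psi|_{\W_I}$ is a homeomorphism onto $\Pi_I$, and there is exactly one choice.

Let $m=m(I)\ge1$, and suppose that $G$ is already a homeomorphism of $\partial\W_I$. The fibers of $\W_I$ over $\Pi_I\setminus U_I$ lie in $\partial\W_I$, so we only need to extend $G$ over $U_I$. By Proposition~\ref{prop:coordinates}, for $y\in U_I$ and $\|v\|=1$ we can write
\[
G(\phi_I(y,v))=\phi_I(g(y),\beta(y,v)).
\]
Here $\beta$ is continuous, and each $\beta(y,\cdot)$ is a bijection of the boundary of $B^m$. We apply the Alexander trick in each fiber:
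\[
G(\phi_I(y,tv))=\phi_I(g(y),t\beta(y,v)),\qquad 0\le t\le1.
\]
This defines a bijection of $\W_I$, which is continuous on the relatively open set $\W_I\cap\Psi^{-1}(U_I)$.

Now let $x\in\W_I$ with $y=\Psi(x)\notin U_I$. Then $g(y)\notin U_I$, so $G(x)$ is the only point of $\W_I$ over $g(y)$. Let $O$ be an open ball around $G(x)$. The set $\Psi(\W_I\setminus O)$ is closed and does not contain $g(y)$. So it does not contain $g(\Psi(x'))=\Psi(G(x'))$ for $x'$ near $x$, and thus $G(x')\in O$. Hence $G$ is continuous at $x$, and the induction is complete.

The resulting homeomorphism of the Weyl chamber preserves each face. So $G(wx)=wG(x)$, $w\in\Sk$, is a well-defined extension to $\R^k$, and it has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Write each $P\in\PP$ as $\widetilde P(A,\Psi(X))$, with $\deg\widetilde P\le2d$. Let $J$ be small, and let $w_1,\ldots,w_\ell$, $\ell\le d$, be the multiplicities of the distinct coordinates of the points of $\W_J^\circ$. Then $U_J$ is defined by
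\begin{equation}
\label{eqn:UJ}
\exists\, z_1<\cdots<z_\ell\quad\bigwedge_{j=1}^d\Bigl(Y_j=\sum_{i=1}^{\ell}w_iz_i^j\Bigr).
\end{equation}
Eliminate the quantifiers once for each $\ell$, treating the $w_i$ as variables. This shows that each $U_J$ is defined by a family of polynomials in $\mathbb{Z}[Y]$ whose number and degrees are bounded in terms of $d$.

Apply Lemma~\ref{lem:hardt} to all these polynomials together with the $\widetilde P$. There are $O(s+k^{d-1})$ of them. For $a,b$ in the same class we obtain a homeomorphism $g$ of $\R^d$ that preserves each $U_J$ with $J$ small, and therefore preserves $\Pi$. Let $G$ be the lift of $g|_\Pi$ given by Theorem~\ref{thm:lift}. Then
\[
\sign P(b,G(x))=\sign\widetilde P(b,g(\Psi(x)))=\sign\widetilde P(a,\Psi(x))=\sign P(a,x).
\]

For the last assertion, take as parameters the coefficients of the $s$ polynomials with respect to the products of power sums of degree at most $d$. Their number depends only on $s$ and $d$, and so does the number of inequivalent formulas.
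\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
We encode polynomial equations by elementary relations, as in Mn\"ev's universality theorem \cite{Mnev}. The second block of variables is used to attach a fin along each relation, which makes that relation visible in the topology.

Let $\alpha=(\kappa,a,b,c)$, where $\kappa\in\{3,4,5\}$ and $a,b,c\in[k]$ are distinct. Let $Y_\alpha\subset\mathbb{R}^k$ be the hypersurface
\[
x_a=1\quad(\kappa=3),\qquad x_a=x_b+x_c\quad(\kappa=4),\qquad x_a=x_bx_c\quad(\kappa=5).
\]
With $e_1,\ldots,e_k$ the standard basis, put
\[
\Gamma_\alpha=Y_\alpha\times\{t(e_a+2e_b+\kappa e_c)\mid t>0\},\qquad
T_k=(\mathbb{R}^k\times\{0\})\cup\bigcup_\alpha\Gamma_\alpha.
\]

\begin{lemma}
\label{lem:definable}
The set $T_k$ is defined by a bounded number of bisymmetric polynomials of degree at most $8$.
\end{lemma}

\begin{proof}
The set $\mathbb{R}^k\times\{0\}$ is given by $p_2(z)=0$. Fix $\kappa$, put $t=p_1(z)/(3+\kappa)$, and impose the conditions
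\[
t>0,\qquad p_j(z)=(1+2^j+\kappa^j)t^j\quad(1\le j\le8).
\]
Let $\omega(u)=u(u-t)(u-2t)(u-\kappa t)$. Since $\omega^2$ has degree $8$ and no constant term, the conditions give $\sum_i\omega(z_i)^2=0$. The equations with $j\le3$ then show that each of $t,2t,\kappa t$ occurs exactly once among the $z_i$. So the conditions say precisely that $z=t(e_a+2e_b+\kappa e_c)$ with $t>0$ and $a,b,c$ distinct.

For $\nu\in\{1,2,\kappa\}$, let $L_\nu(u,t)$ be the cubic form that equals $t^3$ at $u=\nu t$ and vanishes at the other roots of $\omega$. The polynomials $\Xi_\nu=\sum_iL_\nu(z_i,t)x_i$ are bisymmetric of degree $4$. Under the conditions above they take the values $t^3x_a$, $t^3x_b$ and $t^3x_c$. So the equation of $Y_\alpha$ becomes $\Xi_1=t^3$, or $\Xi_1=\Xi_2+\Xi_\kappa$, or $t^3\Xi_1=\Xi_2\Xi_\kappa$.
\end{proof}

\begin{lemma}
\label{lem:fins}
Let $\mathcal{M}$ be the set of points of $T_k$ that have a neighborhood homeomorphic to $\mathbb{R}^k$. Each $\Gamma_\alpha$ is a connected component of $\mathcal{M}$. For every set $\mathcal{A}$ of at least two indices,
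\begin{equation}
\label{eqn:fins}
\bigcap_{\alpha\in\mathcal{A}}\overline{\Gamma_\alpha}=\Bigl(\bigcap_{\alpha\in\mathcal{A}}Y_\alpha\Bigr)\times\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Different indices give different rays. This proves \eqref{eqn:fins}, and shows that $\Gamma_\alpha$ is open in $T_k$. As $Y_\alpha$ is a graph, $\Gamma_\alpha$ is homeomorphic to $\mathbb{R}^k$.

A dense set of points $x\in Y_\alpha$ lies on no hypersurface $Y_\beta\ne Y_\alpha$. Near such a point $(x,0)$, the set $T_k$ consists of at least three half-spaces glued along their common boundary. Its local homology in degree $k$ has rank at least two, so $(x,0)\notin\mathcal{M}$. Since $\mathcal{M}$ is open, it misses $Y_\alpha\times\{0\}$. Hence $\Gamma_\alpha$ is also closed in $\mathcal{M}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We first prove (b). In any triangulation of $T_k$, the local homeomorphism type is constant along each open simplex. So $\mathcal{M}$ is a union of images of open simplices. The same then holds for its components, for their closures, and for the sets \eqref{eqn:fins}.

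It remains to realize $V$ as an intersection of hypersurfaces $Y_\alpha$. Impose $x_1=x_2=1$. Use one further coordinate for each variable and for the result of each operation, writing a subtraction as an addition. An operand that is repeated in an operation is first copied, by a relation $x_a=x_bx_c$ with $c\in\{1,2\}$. The vanishing of an output $x_c$ is expressed by $x_1=x_2+x_c$. This uses $k=O(n+L)$ coordinates, and the solution set is the graph of a polynomial map on $V$.

We now prove (a). Call a point of a space \emph{rigid} if none of its open neighborhoods is homeomorphic to a product $X\times\mathbb{R}$. The rigid points of $T_k$ are among the vertices of any triangulation, so there are finitely many. Rigidity is a local property. Hence the number of rigid points of $T_k$ with $p_1(x)<c$ is a topological invariant of the open subset $T_k\cap\{p_1(x)<c\}$. It therefore suffices to show that $p_1(x)$ takes at least $2^n$ values on rigid points, where $n=\lfloor(k-3)/2\rfloor$.

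An isolated point of a set \eqref{eqn:fins} is rigid. Indeed, suppose that it has an open neighborhood $O\cong X\times\mathbb{R}$. The translation flow preserves $\mathcal{M}\cap O$ and each of its components. By Lemma~\ref{lem:fins} it preserves each $\Gamma_\alpha\cap O$, and so each $\overline{\Gamma_\alpha}\cap O$. An intersection of these sets is thus a union of flow lines, and has no isolated point.

For each $(j_1,\ldots,j_n)\in\{1,3\}^n$ consider the following system, in which $\xi_0=x_2$ and $\xi_i=x_{2i+3}$ for $i\geq 1$:
\begin{gather*}
x_1=1,\qquad x_2=1,\qquad x_3=x_1+x_2,\\
x_{2i+2}=x_3\,\xi_{i-1},\qquad \xi_i=x_{2i+2}+x_{j_i}\qquad(1\le i\le n).
\end{gather*}
Add the equation $x_k=1$ if $k$ is even. The system has a unique solution $x$, so $(x,0)$ is rigid. Changing $j_i$ from $1$ to $3$ increases $p_1(x)$ by $2^{n-i+2}-3$, whatever the other choices are. Each of the numbers $1,5,13,29,\ldots$ exceeds the sum of the preceding ones. So the $2^n$ values of $p_1(x)$ are distinct.
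\end{proof}

\section{Proof of Theorem~\ref{thm:alg}}
\label{sec:alg}

\subsection{Outline of the proof of Theorem~\ref{thm:alg}}
We first compute an adapted triangulation and its labels, which is a problem in $d$ variables. For (a), we embed $\Delta(K)$ linearly, in such a way that membership is tested by a short order formula. For (b), we describe $H$ on each simplex by a formula with two blocks of polynomially many quantified variables.

We use two standard algorithms. In both, the input involves $M$ polynomials of degree at most $e$.
\begin{enumerate}[(i)]
\item \emph{Triangulation} (\cite[Theorem 5.43]{BPR}; see also \cite{SS,Basu-survey}). A closed and bounded subset of $\R^n$ defined by these polynomials can be triangulated, with the sign of each polynomial constant on the image of each open simplex, with complexity $(Me)^{2^{O(n)}}$. The output includes these signs and a quantifier-free formula for the graph of the homeomorphism.
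\item \emph{Quantifier elimination} \cite[Theorem 14.16]{BPR}. Two blocks of quantifiers can be eliminated from a formula with $n$ variables in all, with complexity $(Me)^{n^{O(1)}}$.
\end{enumerate}

\subsection{A linear model of $\Delta(K)$}
The embedding below is modelled on the canonical triangulation of an order polytope \cite{Stanley}. Let $[n]$ be the vertex set of $K$, and identify simplices with subsets of $[n]$. For an ordered partition $\pi$, let $x_\pi\in\R^k$ take the value $j-1$ on the $j$-th block. Let $\iota\colon|\Delta(K)|\to\R^n\times\R^k$ be affine on simplices, with
\[
\iota(\sigma,\pi)=(\mathbf{1}_\sigma,x_\pi),
\]
where $\mathbf{1}_\sigma$ is the indicator vector of $\sigma$.

For $(u,x)\in\R^n\times\R^k$ and $0<\eta\le1$, define the \emph{level pair} $(\sigma_\eta,\pi_\eta)$ as follows. Put $\sigma_\eta=\{a\mid u_a\ge\eta\}$. Let $\pi_\eta$ be the ordered partition obtained by cutting the sorted coordinates of $x$ at the gaps of length at least $\eta$. Thus $I(\pi_\eta)=\{i\mid\delta_i(x)\ge\eta\}$.

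\begin{proposition}
\label{prop:linear}
The map $\iota$ is an equivariant embedding. Let $K'$ be any set of simplices of $K$. Let $L$ be the image of the union of those open simplices whose largest vertex $(\sigma,\pi)$ has $\sigma\in K'$. Then $L$ is defined by an order formula of length $(\card(K)\,k^d)^{O(1)}$, which can be written down from $K$, $K'$ and the labels within the same bound.
\end{proposition}

\begin{proof}
Let $c_0<\cdots<c_p$ be a chain, and let $(u,x)=\sum_j\lambda_j\iota(c_j)$ with $\lambda_j>0$ and $\sum_j\lambda_j=1$. All the points $x_\pi$ involved lie in one chamber, on which the gaps are linear functions. It follows that the level pair of $(u,x)$ is $c_j$ exactly for
\[
\lambda_{j+1}+\cdots+\lambda_p<\eta\le\lambda_j+\cdots+\lambda_p.
\]
So $(u,x)$ determines the chain and the $\lambda_j$, and $\iota$ is an embedding. It is clearly equivariant.

Every point of the image has admissible level pairs and satisfies
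\begin{equation}
\label{eqn:box}
0\le u_a\le1,\qquad x_{(1)}=0,\qquad \delta_i(x)\le1\qquad(a\in[n],\ i\in[k-1]).
\end{equation}
Conversely, let $(u,x)$ satisfy \eqref{eqn:box} and have admissible level pairs. These pairs form a chain, and $(u,x)$ is the mean value of the step function $\eta\mapsto\iota(\sigma_\eta,\pi_\eta)$ on $(0,1]$. So $(u,x)$ lies in the image. It lies in $L$ if and only if, in addition, $\{a\mid u_a>0\}\in K'$.

It suffices to test admissibility for $\eta=1$ and for the positive values among the $u_a$ and the $\delta_i(x)$. This gives at most $n+k$ tests. Each test is the disjunction, over $\sigma\in K$, of the conjunction of three statements:
\begin{itemize}
\item $\sigma_\eta=\sigma$;
\item some $J\in\V(\sigma)$ is contained in $I(\pi_\eta)$;
\item every $i\in I(\pi_\eta)$ belongs to some $J\in\V(\sigma)$ contained in $I(\pi_\eta)$.
\end{itemize}
These are order formulas of length $O(n+dk^d)$.
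\end{proof}

\subsection{The algorithm}

\begin{algorithm}[Computing a piecewise linear model]
\label{alg:main}
\hfill

\noindent\textbf{Input:} $\PP$, $\Phi$ and $\rho$ as in Theorem~\ref{thm:alg}.

\noindent\textbf{Output:} an adapted triangulation $h\colon|K|\to\Psi(\Ball)$ with its labels, and an order formula.

\noindent\textbf{Procedure:}
\begin{enumerate}[1.]
\item For each $P\in\PP$, compute $\widetilde P\in\D[Y_1,\ldots,Y_d]$ such that $\widetilde P\circ\Psi$ is a positive integer multiple of $P$.
\item For each small $J$, compute a quantifier-free formula for $U_J$ from \eqref{eqn:UJ}.
\item Triangulate $\Psi(\Ball)=\{y_2\le\rho\}\cap\bigcup_{J\text{ small}}U_J$, with respect to $Y_2-\rho$ and all the polynomials from Steps 1 and 2.
\item From the signs on each simplex, read off the labels $\V(\sigma)$. Read off also the set $K'$ of those $\sigma$ for which the signs of the $\widetilde P$ on $h(\sigma^\circ)$ satisfy $\Phi$.
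\item Write down the order formula of Proposition~\ref{prop:linear}.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We first prove (a). The description of $\Psi(\Ball)$ in Step 3 holds by Lemma~\ref{lem:unions}, and the triangulation computed there is adapted. We have
\[
S=\bigcup_{\sigma\in K'}\Psi^{-1}(h(\sigma^\circ)).
\]
So, by Theorem~\ref{thm:triangulation}(a) and Proposition~\ref{prop:linear}, $H\circ\iota^{-1}$ restricts to an equivariant semi-algebraic homeomorphism $L\to S$.

Step 1 is linear algebra, of complexity $sk^{O(d)}$. Step 2 produces $k^{d-1}d^{d^{O(1)}}$ polynomials of degree $d^{d^{O(1)}}$. By (i), Step 3 has complexity $(sk)^{2^{O(d)}}$, and this also bounds $\card(K)$. Steps 4 and 5 stay within the same bound.

We now prove (b), with $\Delta=\Delta(K)$. A chain of admissible pairs lies in the product of a maximal chain of simplices and a maximal chain of ordered partitions. There are at most $\card(K)(d+1)!$ chains of the first kind, and $k!\,(k-1)!$ of the second. Each product contains at most $4^{k+d}$ chains. This gives the stated bound on the size of $\Delta$, and a way to list its simplices.

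It remains to describe $H$. Let $c=(\sigma,\pi)$ be admissible. We use the notation of the proofs of Propositions~\ref{prop:coordinates} and \ref{prop:cell}. By \eqref{eqn:tower}, we have $\theta_c(u,v)=x$ if and only if $u\in\sigma$, $x\in F_\pi$, $\Psi(x)=h(u)$, and there are $t\in[-1,1]^m$ and $\mu^\pm\in\R^m$ with
\[
v=r(u)q(t),\qquad p_{d+i}(x)=\frac{1-t_i}{2}\mu_i^-+\frac{1+t_i}{2}\mu_i^+\quad(1\le i\le m),
\]
where $\mu_i^-$ and $\mu_i^+$ are the minimum and the maximum of $p_{d+i}$ on the set
\[
\{x'\in F_\pi\mid p_j(x')=p_j(x)\text{ for all }j<d+i\}.
\]
The function $r$ is read off from the labels. That a number is the maximum of a function on a set means that some point attains it and no point exceeds it, and similarly for the minimum. Hence the graph of $\theta_c$ is defined by an $\exists\forall$-formula in $O(k^2)$ variables.

Now let $c_0<\cdots<c_p$ be a simplex of $\Delta$, so that $p\le k$. Unwind \eqref{eqn:cone}, and quantify existentially over the intermediate points. This expresses the graph of $H$ on the simplex, in barycentric coordinates, by $O(k)$ conditions of the form $\theta_{c_j}(u,v)=x$ and by conditions of degree at most two. The class of $\exists\forall$-formulas is closed under conjunction and existential quantification. So we obtain an $\exists\forall$-formula in $O(k^3)$ variables. The number and the degrees of its polynomials, including those describing $h$, are at most $(sk)^{2^{O(d)}}$. By (ii), for fixed $d$ its quantifiers can be eliminated with complexity $(sk)^{k^{O(1)}}$. Doing this for every simplex of $\Delta$ stays within the same bound.
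\end{proof}

\end{document}
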